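\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gh}{gh}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}
\pagestyle{plain}
\title{The BRST Cohomology of the Tensionless String on $AdS_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a no-ghost theorem for the hybrid superstring on $AdS_3\times S^3$ at level one, with an arbitrary internal $\mathcal N=4$ theory of central charge $6$: for every spectral flow $w\geq 1$, the physical states in each picture form exactly the $w$-cycle twisted sector of the symmetric orbifold.
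\end{abstract}

\maketitle

\section{Introduction}
The hybrid formalism of Berkovits, Vafa and Witten \cite{BVW} describes the superstring on $AdS_3\times S^3\times X$, where $X$ is a four-torus or a K3 surface. It uses the affine superalgebra of $\mathfrak{psu}(1,1|2)$, two ghost systems, and the topologically twisted sigma model of $X$. Physical states are defined by the joint cohomology of two differentials. At level one the string is called tensionless, and Eberhardt, Gaberdiel and Gopakumar \cite{EGG} proposed that it is dual to the symmetric orbifold of $X$. This is one of the few cases of the AdS/CFT correspondence in which both sides can be defined by vertex algebras. Its most basic assertion is that the physical states with spectral flow $w\geq1$ are the states of the twisted sector of a $w$-cycle.

There is much evidence for this assertion. In \cite{EGG} the partition functions were matched, by taking the effect of the ghosts to be the same as at higher level; the cohomology itself was not computed. Gaberdiel and Naderi \cite{GN} began its study and identified some low-lying states. For $X=T^4$, Naderi \cite{N} constructed DDF operators which produce the whole orbifold spectrum. As is pointed out in \cite[Section 3]{N}, this bounds the cohomology from below, and an upper bound is still needed. Dei, Knighton and Naderi \cite{DKN} then rewrote the complex and the DDF operators in a free field realization which requires no gauging. No-ghost theorems on $AdS_3$ are known for the bosonic string \cite{MO} and for the RNS superstring \cite{Pa}. They do not cover the tensionless string, whose RNS description would contain the non-unitary algebra $\mathfrak{su}(2)_{-1}$.

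In this paper we calculate the cohomology for all $w\geq1$, in all pictures and all ghost numbers (Theorem \ref{thm:main}). It vanishes outside ghost numbers one and two, and in each of these it is one copy of the $w$-cycle twisted sector. In particular, the lower bound of \cite{N} is sharp. No free field description of the internal theory is used, so K3 models are included. We also construct a DDF operator for every primary field of the internal chiral algebra, and prove that it acts on physical states as the corresponding fractional mode of the orbifold. The complex and the modules are those of \cite{DKN}, including their reducible module $\mathcal F_{1/2}$. We do not treat the sector $w=0$, which corresponds to no cycle, or the logarithmic module which replaces $\mathcal F_{1/2}$ in \cite{EGG}.

Two steps make the calculation possible. A Weyl reflection which mixes the ghosts with the internal R-symmetry produces a second copy of the internal theory. A conjugation then removes the internal supercurrent from the differential. What remains can be treated by the filtration method of Kato--Ogawa \cite{KO} and Frenkel--Garland--Zuckerman \cite{FGZ}.

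Section \ref{sec:2} defines the twisted sectors and the BRST complex. Section \ref{sec:3} carries out the two steps above. In section \ref{sec:4} we solve the BRST equation and determine the space of physical states.

\section{The Tensionless String}\label{sec:2}
Our conventions for vertex superalgebras are those of \cite{Kac}. Brackets are supercommutators, ``commute'' is meant in the graded sense, and $\Res$ is the coefficient of $z^{-1}$. An integer $w\geq1$ is fixed throughout.

\subsection{Free fields.}
Let $\beta(z)=\sum\beta_nz^{-n-1}$ and $\gamma(z)=\sum\gamma_nz^{-n}$ be even fields with $[\beta_m,\gamma_n]=-\delta_{m+n,0}$. They act on
$$\cS^w=\bigoplus_{\mu\in\mathbb R}g^\mu\,\C[\gamma_{-w-n},\beta_{w-n}\mid n\geq1].$$
Here $\gamma_{-w}=g$, $\beta_w=-\partial/\partial g$, and the modes $\gamma_{n-w}$, $\beta_{n+w}$ with $n\geq1$ annihilate $g^\mu$. In a normally ordered zero mode applied to $g^\mu$, only the terms $\gamma_{-n}\beta_n$ with $0\leq n\leq w$ contribute. They act by $1$ for $n<w$ and by $-\mu$ for $n=w$. Hence
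\begin{equation}\label{eqn:bg}
\no{\beta\gamma}_0\,g^\mu=(w-\mu)g^\mu,\qquad
-\no{\beta\partial\gamma}_0\,g^\mu=\Big(w\mu-\frac{w(w-1)}2\Big)g^\mu .
\end{equation}

Let $\Lambda=\Z\epsilon_1\oplus\Z\epsilon_2\oplus\Z\rho$ be the lattice with this orthogonal basis, where $(\epsilon_a,\epsilon_a)=1$ and $(\rho,\rho)=-1$. Let $V_\Lambda$ be its vertex superalgebra, with standard conformal vector $\omega_\Lambda$. A vector $v\in\Lambda\otimes\C$ gives a current $v(z)=\sum v_nz^{-n-1}$. The fermions $p_a$, $\theta^a$ of \cite{DKN} are $e^{\epsilon_a}$, $e^{-\epsilon_a}$. Together with $\beta,\gamma$ they realize $\mathfrak{psu}(1,1|2)_1$. We need the currents
\begin{gather*}
J^+=\beta,\qquad J^3=\no{\beta\gamma}+\tfrac12(\epsilon_1+\epsilon_2),\qquad
J^-=\no{\no{\beta\gamma}\gamma}+(\epsilon_1+\epsilon_2)\gamma,\\
K^3=\tfrac12(\epsilon_2-\epsilon_1).
\end{gather*}
The space $\cS^w\otimes V_{\Z\epsilon_1\oplus\Z\epsilon_2}$ is the direct sum, over $\lambda\in\mathbb R/\Z$, of the spectrally flowed modules $\sigma^w(\mathcal F_\lambda)$ of \cite[Section 2.2]{DKN}. The summand with label $\lambda$ is the one on which
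\begin{equation}\label{eqn:lambda}
J^3_0-K^3_0\in\lambda+\tfrac12+\Z.
\end{equation}

Finally, $\mathcal E$ denotes the $bc$ system, with odd fields $b(z)=\sum b_nz^{-n-2}$ and $c(z)=\sum c_nz^{-n+1}$ satisfying $[b_m,c_n]=\delta_{m+n,0}$.

\subsection{The internal theory and its twisted sectors.}
Let $(V,\omega)$ be a vertex operator superalgebra whose conformal vector belongs to a small $\mathcal N=4$ algebra of central charge $6$. We assume that the R-symmetry currents generate the simple algebra $L_1(\mathfrak{sl}_2)=V_{\Z\zeta}$, where $(\zeta,\zeta)=2$. The eigenvalues $h$ of $L_0$ and $j$ of $\frac12\zeta_0$ are called the weight and the charge. We also assume that $h-j\in\Z$ on $V$.

A homogeneous $a\in V$ is called \emph{primary} if $L_na=\zeta_na=0$ for $n>0$. The supercurrents $G^\pm$ of an $\mathcal N=2$ subalgebra are odd primary vectors of weight $\frac32$ and charge $\pm\frac12$, and $G^+(z)G^+(y)\sim0$.

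Let $M$ be a $V$-module on which $L_0$ is diagonalizable, with finite dimensional eigenspaces and with real eigenvalues bounded below. Every weak $L_1(\mathfrak{sl}_2)$-module is a direct sum of copies of $V_{\Z\zeta}$ and $V_{\Z\zeta+\zeta/2}$ \cite{DLM}. So $\zeta_0$ is diagonalizable on $M$, and $h-j^2$ is bounded below on $M$.

Let $(M^{(w)},Y^{(w)})$ be the spectral flow of $M$ by $\frac{w-1}2\zeta$ (see \cite{Li}). It has the same underlying space as $M$, and
\begin{gather*}
Y^{(w)}(a,z)=z^{(w-1)j}\,Y(a,z)\quad\text{for $a$ primary of charge $j$},\\
\zeta^{(w)}_n=\zeta_n+(w-1)\delta_{n,0},\qquad
L^{(w)}_0=L_0+\frac{w-1}2\zeta_0+\frac{(w-1)^2}4 .
\end{gather*}
It is the Neveu--Schwarz module $M$, up to isomorphism, when $w$ is odd. It is the corresponding Ramond module when $w$ is even.

The twisted sector of a $w$-cycle is obtained from this module by the substitution $x=z^w$; see \cite{BDM}, and \cite{LM} for the supersymmetric case. We use the following explicit description.

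\begin{definition}\label{def:twisted}
The $w$-cycle twisted sector is the space $M^{(w)}$ with the operators
\begin{align*}
\cL_n&=\frac1wL^{(w)}_{wn}+\frac{w^2-1}{4w}\,\delta_{n,0},\\
a^{[w]}_r&=w^{1-h}\Res\, z^{wr+h-1}Y^{(w)}(a,z),\qquad r\in-h+\tfrac1w\Z .
\end{align*}
Here $a$ is a primary vector of weight $h$, or $a=\zeta$ and $h=1$.
\end{definition}
These operators satisfy
\begin{equation}\label{eqn:La}
[\cL_n,a^{[w]}_r]=((h-1)n-r)\,a^{[w]}_{r+n}.
\end{equation}

\subsection{The BRST complex.}
Let
$$\cH=\cS^w\otimes\mathcal E\otimes V_\Lambda\otimes M .$$
The Virasoro field of all factors other than $\mathcal E$ is $T(z)=\sum T_nz^{-n-2}$, where
$$T=-\no{\beta\partial\gamma}+\omega_\Lambda+\omega+\partial\nu,\qquad
\nu=\tfrac32\rho-\tfrac12(\epsilon_1+\epsilon_2)+\tfrac12\zeta .$$
Its central charge is $2+3+6-12(\nu,\nu)=26$. Therefore
$$Q_{Vir}=\Res\,(cT+\no{bc\partial c})$$
has square zero, and $\mathsf L=[Q_{Vir},b_0]$ is the total conformal weight. It is diagonalizable on $\cH$.

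A field $U(z)$ on $\cH$ is called \emph{$T$-primary of weight $d$} if it commutes with $b$ and $c$, and
$$[T_n,U(z)]=z^{n+1}\partial U(z)+d(n+1)z^nU(z).$$
If $d=1$, the right hand side is a derivative. So
\begin{equation}\label{eqn:one}
\Res U\ \text{commutes with $Q_{Vir}$, $b_0$ and $\mathsf L$ when $d=1$.}
\end{equation}
For $v\in\Lambda\oplus\Z\zeta$, the field $e^v$ is $T$-primary of weight $\frac12(v,v)-(\nu,v)$. A primary vector of $V$ gives a $T$-primary field of weight $h-j$. The currents $J^\pm,J^3,K^3$ are $T$-primary of weight one.

Put $\alpha=\rho+\zeta$, and define odd fields
$$\eta=e^{\alpha},\qquad \xi=e^{-\alpha},\qquad
\chi=e^{\epsilon_1+\epsilon_2-\rho},\qquad \bar\chi=e^{\rho-\epsilon_1-\epsilon_2}.$$
They are normalized by $\eta(z)\xi(y)\sim(z-y)^{-1}$ and $\chi(z)\bar\chi(y)\sim(z-y)^{-1}$, and their weights are $1,0,0,1$. Write $\eta(z)=\sum\eta_nz^{-n-1}$ and $\xi(z)=\sum\xi_nz^{-n}$. The differentials $G^+_0$ and $\tilde G^+_0$ of the hybrid string at level one \cite[Section 2.5]{DKN} are
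\begin{equation}\label{eqn:Q}
Q=Q_{Vir}+\Res\,\chi\,\partial\gamma+\Res\,G^+\qquad\text{and}\qquad\eta_0 .
\end{equation}
The fields $\chi\partial\gamma$, $G^+$ and $\eta$ are $T$-primary of weight one, and all OPEs among them are regular. So $Q^2=\eta_0^2=[Q,\eta_0]=0$.

The ghost number $\gh$ is $\alpha_0$ plus the number of $c$'s minus the number of $b$'s. Both differentials raise it by one. A \emph{physical state} is a vector $\phi\in\cH$ of ghost number one with $Q\phi=\eta_0\phi=\mathsf L\phi=0$, taken modulo $\im Q\eta_0$; see \cite{BVW} and \cite[(2.10)]{N}. We have $\Ker\eta_0=\im\eta_0$ because $[\eta_0,\xi_0]=1$, and $\mathsf L=[Q,b_0]$. Hence the space of physical states is $H^1(\Ker\eta_0,Q)$.

The operator $P=(\rho-\epsilon_2)_0$ has integer eigenvalues. It commutes with $Q$, and $\eta$ lowers it by one. We call it the picture number. It differs from the $\mathfrak{su}(2)$-invariant choice $(\rho-\frac12\epsilon_1-\frac12\epsilon_2)_0$ by $K^3_0$.

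\begin{definition}
For $i,p\in\Z$, let $H^i_p$ be the part of $H^i(\Ker\eta_0,Q)$ on which $P=p$.
\end{definition}
The operators $J^3_0$ and $K^3_0$ commute with $Q$ and $\eta_0$, so they act on $H^i_p$.

\section{A Simpler Form of the BRST Complex}\label{sec:3}

\subsection{A change of variables.}
Let
$$\kappa=\epsilon_1+\epsilon_2-2\rho-\zeta,\qquad
\kappa^*=\epsilon_1-\tfrac12\kappa,\qquad \Pi=\Z\epsilon_1\oplus\Z\kappa .$$
Then $(\kappa,\kappa)=(\kappa^*,\kappa^*)=0$ and $(\kappa,\kappa^*)=1$, and $\alpha$ is orthogonal to $\Pi$.

\begin{lemma}\label{lem:reflection}
There is an embedding $a\mapsto\tilde a$ of $V$ in $V_\Lambda\otimes V$, with image $\tilde V$, such that $\tilde\zeta=2K^3+\kappa$ and
$$V_\Lambda\otimes V=\tilde V\otimes V_{\Z\alpha}\otimes V_\Pi,\qquad
V_\Lambda\otimes M\cong M\otimes V_{\Z\alpha}\otimes V_\Pi .$$
In the second formula $\tilde a(z)$ acts as $Y(a,z)$ on the factor $M$. Moreover,
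\begin{equation}\label{eqn:T}
T=-\no{\beta\partial\gamma}-\no{\eta\partial\xi}+\no{\kappa\kappa^*}+\partial(\kappa^*-\kappa)+\tilde\omega+\tfrac12\partial\tilde\zeta .
\end{equation}
\end{lemma}
\begin{proof}
The vector $\delta=\epsilon_2-\rho-\zeta$ has norm $2$. So $e^{\pm\delta}$ generate a copy of $L_1(\mathfrak{sl}_2)$ in $V_\Lambda\otimes V$. By complete reducibility, its zero modes integrate to compatible actions of $SL_2$ on $V_\Lambda\otimes V$ and on $V_\Lambda\otimes M$. Let $\tau\in SL_2$ represent the Weyl reflection. It is an automorphism which fixes $\omega_\Lambda+\omega$ and preserves $V_{\Lambda\oplus\Z\zeta}$. It acts on lattice currents by $v\mapsto v-(v,\delta)\delta$. Thus
$$\tau\epsilon_1=\epsilon_1,\qquad\tau\epsilon_2=\alpha,\qquad
\tau\rho=\epsilon_1-\kappa,\qquad\tau\zeta=\epsilon_2-\epsilon_1+\kappa .$$
Hence $\tau(V_\Lambda)=V_{\Z\alpha}\otimes V_\Pi$. Setting $\tilde a=\tau a$, we obtain both decompositions. Equation (\ref{eqn:T}) follows from the invariance of $\omega_\Lambda+\omega$ and the identity
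$$\nu=-\tfrac12\alpha+\kappa^*-\kappa+\tfrac12\tilde\zeta .\qedhere$$
\end{proof}

From now on we write
$$\cH=M\otimes\cS^w\otimes\mathcal E\otimes V_{\Z\alpha}\otimes V_\Pi .$$
The field $G^+$ in (\ref{eqn:Q}) still denotes the original supercurrent. The \emph{oscillators of level} $n\geq1$ are
\begin{equation}\label{eqn:osc}
\gamma_{-w-n},\quad\beta_{w-n},\quad c_{-n},\quad b_{-n},\quad
\xi_{-n},\quad\eta_{-n},\quad\kappa_{-n},\quad\kappa^*_{-n}.
\end{equation}
The space $\cH$ is spanned by monomials in these, $c_0$ and $\xi_0$, applied to the vectors
$$|v,\mu,k,l\rangle=v\otimes g^\mu\otimes c_1\mathbf 1\otimes\mathbf 1\otimes e^{k\epsilon_1+l\kappa},\qquad
v\in M,\ \mu\in\mathbb R,\ k,l\in\Z .$$
Let $N$ be the total level of the oscillators. Consider such a monomial, with $v$ of weight $h$ and charge $j$, and let $e$ be its $\alpha_0$-eigenvalue. We have $\rho-\epsilon_2=\epsilon_1-\kappa-\alpha$ and $\epsilon_1+\epsilon_2=\tilde\zeta+2\epsilon_1-\kappa$. So on this monomial
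\begin{equation}\label{eqn:charges}
\kappa_0=k,\qquad P=l-e,\qquad K^3_0=j-\frac k2,\qquad
J^3_0=\no{\beta\gamma}_0+j+l+\frac k2 .
\end{equation}
The vector $e^{k\epsilon_1+l\kappa}$ has weight $\frac12k(k+1)+(k-1)l$, and $c_1\mathbf 1$ has weight $-1$. Together with (\ref{eqn:bg}) and (\ref{eqn:T}), this gives
\begin{equation}\label{eqn:shell}
\begin{aligned}
\mathsf L+wJ^3_0={}&N+h+(w-1)j+\frac{k(k+w+1)}2\\
&+(k+w-1)l+\frac{w(w+1)}2-1 .
\end{aligned}
\end{equation}

A joint eigenspace of $\mathsf L$, $J^3_0$, $K^3_0$ and $P$ in $\cH$ will be called a \emph{block}.

\begin{lemma}\label{lem:finite}
Every block is finite dimensional.
\end{lemma}
\begin{proof}
On a block, $l-e$ and $j-k/2$ are constant. We have $N\geq e(e+1)/2$, and $h-j^2$ is bounded below. So the right hand side of (\ref{eqn:shell}) is at least $\frac12(e+k)^2+\frac14k^2$ plus an affine function of $(e,k)$. The left hand side is constant, so only finitely many $(e,k)$ occur. For each of them, $l$, $j$ and $N+h$ are determined. This leaves finitely many oscillator monomials and a finite dimensional space of vectors $v$. Finally, $\mu$ is determined by $J^3_0$.
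\end{proof}

\subsection{Powers of $\gamma$ and $\partial\gamma$.}
On $\cS^w$ we can write
$$\gamma(z)=gz^w(1+u(z)),\qquad\partial\gamma(z)=wgz^{w-1}(1+\hat u(z)),$$
where
$$u(z)=g^{-1}\sum_{n\neq0}\gamma_{n-w}z^{-n},\qquad
\hat u(z)=g^{-1}\sum_{n\neq0}\frac{w-n}w\,\gamma_{n-w}z^{-n}.$$
All modes here commute. A fixed vector is annihilated by all but finitely many monomials in the modes with $n>0$, and the modes with $n<0$ carry positive powers of $z$. Therefore every formal power series in $u(z)$ and $\hat u(z)$ is a field. In particular we have the fields
\begin{equation}\label{eqn:powers}
\gamma^s(\partial\gamma)^m=w^mg^{s+m}z^{ws+(w-1)m}(1+u)^s(1+\hat u)^m,\qquad s\in\tfrac1w\Z,\ m\in\Z .
\end{equation}
The operators $T_n$ are of first order in $\beta$, so their commutators with these fields obey the chain rule. Hence $\gamma^s(\partial\gamma)^m$ is $T$-primary of weight $m$.

Since $\epsilon_1+\epsilon_2-\rho=\alpha+\kappa$, we can normalize $e^\kappa$ so that $\chi(z)=\eta(z)e^\kappa(z)$. As $\kappa$ is isotropic,
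$$e^\kappa(z)=E\,z^{\kappa_0}\exp\Big(\sum_{n\neq0}\frac{\kappa_{-n}}nz^n\Big),$$
where $E$ is an even invertible operator which commutes with the oscillators and raises $l$ by one. Put
\begin{equation}\label{eqn:Z}
Z(z)=e^\kappa(z)\,\partial\gamma(z)=wgE\,z^{\kappa_0+w-1}(1+\hat u(z))\exp\Big(\sum_{n\neq0}\frac{\kappa_{-n}}nz^n\Big).
\end{equation}
This field is invertible. Both $Z$ and $Z^{-1}$ are $T$-primary of weight zero, and $\chi\partial\gamma=\eta Z$.

\subsection{An isomorphism of complexes.}
Define
$$Q'=Q_{Vir}+\Res\,\eta Z,\qquad R=\Res\,(\partial\gamma)^{-1}\bar\chi\,G^+ .$$

\begin{theorem}\label{thm:conj}
The operator $e^R$ is an isomorphism of complexes
$$(\Ker\eta_0,Q)\longrightarrow(\Ker\eta_0,Q').$$
It preserves the blocks and the ghost number, and it commutes with $\xi_0$.
\end{theorem}
\begin{proof}
The even field $(\partial\gamma)^{-1}\bar\chi G^+$ is $T$-primary of weight $-1+1+1=1$. It has charge zero for $J^3_0$, $K^3_0$, $P$ and $\gh$. So $R$ commutes with $Q_{Vir}$ and preserves the blocks and the ghost number. It raises the eigenvalue of the original $\zeta_0$ by one, so it is nilpotent on each block by Lemma \ref{lem:finite}. Thus $e^R$ is defined and invertible.

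The vector $\bar\chi\otimes G^+$ is annihilated by $\alpha_n$ for all $n\geq0$. By Lemma \ref{lem:reflection} it lies in $\tilde V\otimes\C\mathbf 1\otimes V_\Pi$. Hence $R$ commutes with $\eta$ and $\xi$.

Finally, $[\Res\chi\partial\gamma,\bar\chi(y)]=\partial\gamma(y)$ gives $[Q',R]=\Res G^+$, and $G^+(z)G^+(y)\sim0$ gives $[\Res G^+,R]=0$. So $e^{-R}Q'e^R=Q'+\Res G^+=Q$.
\end{proof}

We identify $H^i_p$ with the cohomology of $Q'$ by this isomorphism.

\section{Physical States}\label{sec:4}

\subsection{The equation $Q'\phi=0$.}
The operator $\kappa_0$ commutes with $Q'$ and $\eta_0$. So each of its eigenvalues $k$ can be considered separately.

\subsubsection{Case 1: $k\neq1-w$.}
\begin{lemma}\label{lem:acyclic}
If $k\neq1-w$, the subcomplex of $(\Ker\eta_0,Q')$ on which $\kappa_0=k$ is acyclic.
\end{lemma}
\begin{proof}
Let $S=\Res Z^{-1}\partial\xi$. It commutes with $\kappa_0$, and also with $\eta_0$, since $\xi_0$ does not occur in $\partial\xi$. By (\ref{eqn:one}) it commutes with $Q_{Vir}$. From $[\Res\eta Z,\xi(y)]=Z(y)$ and (\ref{eqn:Z}) we get
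$$[Q',S]=\Res Z^{-1}\partial Z=\kappa_0+w-1+\Res\partial\log(1+\hat u)=\kappa_0+w-1 .$$
This is a nonzero scalar on the subcomplex.
\end{proof}

\subsubsection{Case 2: $k=1-w$.}
Consider the relative complex
$$C=\Ker\eta_0\cap\Ker b_0\cap\Ker\mathsf L\cap\Ker(\kappa_0+w-1).$$
It is spanned by those monomials in the oscillators (\ref{eqn:osc}), applied to $|v,\mu,1-w,l\rangle$, which have $\mathsf L=0$. Let $W=C\cap\Ker N$, and let $\pi:C\to W$ be the projection along the other eigenspaces of $N$. All vectors of $W$ have ghost number one.

\begin{lemma}\label{lem:W}
Let $W_p$ be the part of $W$ in picture $p$. The map $|v,\mu,1-w,p\rangle\mapsto v$ is an isomorphism $W_p\cong M^{(w)}$. It takes $J^3_0$ to $\cL_0$ and $K^3_0$ to $\frac12\zeta^{(w)}_0$.
\end{lemma}
\begin{proof}
On $W_p$ we have $e=0$ and $l=p$. By (\ref{eqn:bg}), for each homogeneous $v$ there is exactly one $\mu\in\mathbb R$ with $\mathsf L=0$. For $k=1-w$ and $N=\mathsf L=0$, equations (\ref{eqn:charges}) and (\ref{eqn:shell}) become $K^3_0=j+\frac{w-1}2$ and
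$$wJ^3_0=h+(w-1)j+\frac{w(w-1)}2=L^{(w)}_0+\frac{w^2-1}4 .\qedhere$$
\end{proof}

We grade $C$ by giving the vectors $|v,\mu,1-w,l\rangle$ degree zero, and the oscillators the degrees
\begin{gather*}
\deg\gamma=\deg c=2,\qquad\deg\beta=\deg b=-2,\\
\deg\kappa=\deg\xi=1,\qquad\deg\kappa^*=\deg\eta=-1 .
\end{gather*}
Conjugate fields have opposite degrees, so the same rule applies to the annihilation modes. The operators $g$, $\beta_w$, $E$, $\kappa_0$, $\kappa^*_0$ and the modes of $\tilde V$ have degree zero. Let $C_{\geq s}$ be the span of the vectors of degree at least $s$.

\begin{lemma}\label{lem:Q0}
On $C$ we have $Q'=Q_0+Q_1+Q_2+\cdots$, where $Q_t$ raises the degree by $t$ and
$$Q_0=wg\sum_{n\neq0}\Big(-c_{-n}\beta_{n+w}+\frac1nE\,\eta_n\kappa_{-n}\Big).$$
In particular $Q_0^2=0$.
\end{lemma}
\begin{proof}
On $\Ker b_0\cap\Ker\mathsf L$, the operator $Q_{Vir}$ is $\sum_{n\neq0}c_{-n}T_n$ plus terms $ccb$ in nonzero modes. The latter have degree $2$. For $n\neq0$, the $\beta\gamma$ part of $T_n$ is $\sum_mm\beta_{n-m}\gamma_m$. The term with $m=-w$ is $-wg\beta_{n+w}$, of degree $-2$, and the other terms have degree $0$ or $2$. By (\ref{eqn:T}), the remaining terms of $T_n$ have degree at least $-1$. This gives the first sum.

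In $\Res\eta Z$ we use (\ref{eqn:Z}) with $\kappa_0+w-1=0$. The term of $Z$ without oscillators gives a multiple of $\eta_0$, which vanishes on $C$. The terms with a single $\kappa_{-n}$ and no factor $\hat u$ give the second sum. All other terms of $Z$ have degree at least $2$, so they contribute in degree at least $1$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
The operator
$$D=\frac1{wg}\sum_{n\neq0}n\big(b_n\gamma_{-n-w}+E^{-1}\xi_{-n}\kappa^*_n\big)$$
acts on $C$. It preserves the blocks, the degree and the level, and $[Q_0,D]=N$.
\end{lemma}
\begin{proof}
The first assertions follow from (\ref{eqn:charges}) and (\ref{eqn:shell}). The operators $g$ and $E$ commute with each other and with all modes occurring in $Q_0$ and $D$. The nonzero brackets are
\begin{align*}
[-c_{-n}\beta_{n+w},\,nb_n\gamma_{-n-w}]&=n\,(c_{-n}b_n-\gamma_{-n-w}\beta_{n+w}),\\
[\tfrac1n\eta_n\kappa_{-n},\,n\xi_{-n}\kappa^*_n]&=\kappa^*_n\kappa_{-n}-n\,\eta_n\xi_{-n}.
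\end{align*}
The normal ordering constants cancel in each line. For $n>0$, the sum of the two lines is $n$ times the number of oscillators $c,\gamma,\kappa,\xi$ of level $n$. For $n<0$, it is $|n|$ times the number of oscillators $b,\beta,\kappa^*,\eta$ of level $|n|$.
\end{proof}

The operator $Q_0$ commutes with $N$ and vanishes on $W$, so $\pi Q_0=0$. By Lemma \ref{lem:homotopy},
\begin{equation}\label{eqn:solve}
Q_0\psi=0\ \text{ and }\ \pi\psi=0\quad\Longrightarrow\quad\psi=Q_0DN^{-1}\psi .
\end{equation}
The condition $\pi\psi=0$ is automatic for a homogeneous $\psi$, unless $\psi$ has degree zero and ghost number one.

\begin{theorem}\label{thm:solution}
Let $\phi_0\in W$. The formula
\begin{equation}\label{eqn:rec}
\phi_t=-DN^{-1}(Q_1\phi_{t-1}+Q_2\phi_{t-2}+\cdots+Q_t\phi_0),\qquad t\geq1,
\end{equation}
gives a finite sum $\phi=\sum_{t\geq0}\phi_t$ with $Q'\phi=0$.
\end{theorem}
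\begin{proof}
We show by induction that $Q'(\phi_0+\cdots+\phi_{t-1})\in C_{\geq t}$. For $t=1$ this holds since $Q_0\phi_0=0$. Suppose it holds for $t$. The component of degree $t$ is $\psi=\sum_{i=1}^tQ_i\phi_{t-i}$. Since $Q'^2=0$, we have $Q_0\psi=0$. As $\psi$ has ghost number two, (\ref{eqn:solve}) gives $Q_0\phi_t=-\psi$, which proves the statement for $t+1$. The degree is bounded on each block by Lemma \ref{lem:finite}, so the process stops.
\end{proof}

\begin{theorem}\label{thm:relative}
We have $H^i(C,Q')=0$ for $i\neq1$. Every class in $H^1(C,Q')$ has a representative $\phi\in C_{\geq0}$, and $[\phi]\mapsto\pi\phi$ for such $\phi$ defines an isomorphism $H^1(C,Q')\cong W$.
\end{theorem}
\begin{proof}
We work in one block. Let $\phi$ be a cocycle with lowest component $\phi_s$, so that $Q_0\phi_s=0$. If $\pi\phi_s=0$, then by (\ref{eqn:solve})
$$\phi-Q'DN^{-1}\phi_s\in C_{\geq s+1}.$$
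The degree is bounded. Repeating this step shows three things: every cocycle of ghost number $i\neq1$ is exact; every cocycle of ghost number one is cohomologous to one in $C_{\geq0}$; and a cocycle $\phi\in C_{\geq0}$ with $\pi\phi=0$ is exact.

Conversely, suppose that $\phi=Q'\psi\in C_{\geq0}$, where $\psi$ has ghost number zero. If the lowest component $\psi_s$ has $s<0$, then $Q_0\psi_s=0$, and we may replace $\psi$ by $\psi-Q'DN^{-1}\psi_s\in C_{\geq s+1}$. So we may assume $\psi\in C_{\geq0}$. Then $\pi\phi=\pi Q_0\psi_0=0$. Thus the map is well defined and injective. It is surjective by Theorem \ref{thm:solution}.
\end{proof}

\begin{corollary}\label{cor:absolute}
We have $H^i_p=0$ for $i\neq1,2$, and $H^1_p\cong H^2_p\cong W_p$. These isomorphisms commute with $J^3_0$ and $K^3_0$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:acyclic} and $\mathsf L=[Q',b_0]$, the cohomology is that of
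$$A=\Ker\eta_0\cap\Ker\mathsf L\cap\Ker(\kappa_0+w-1).$$
The map $b_0:A\to C$ is onto, has kernel $C$, and lowers the ghost number by one. It gives the exact sequence
$$H^{i-2}(C)\to H^i(C)\to H^i(A)\to H^{i-1}(C)\to H^{i+1}(C).$$
Now apply Theorem \ref{thm:relative}.
\end{proof}

\subsection{The action of the internal vertex algebra.}
Let $\Phi_p:H^1_p\to M^{(w)}$ be the isomorphism given by Corollary \ref{cor:absolute} and Lemma \ref{lem:W}.

\begin{definition}
For a primary $a\in V$ of weight $h$ and charge $j$, and $r\in-h+\frac1w\Z$, let
$$\cA_r(a)=w^{-j}\Res\,\tilde a\,\gamma^{r+h-1}(\partial\gamma)^{1-h+j}.$$
For $r\in\frac1w\Z$, let $\cA_r(\zeta)=\Res\,2K^3\gamma^r$.
\end{definition}
Dressing worldsheet fields with powers of $\gamma$ to obtain boundary modes goes back to \cite{GKS}; see \cite{EG,N,DKN} for the fractional modes of $T^4$. On the original complex, our operators are $e^{-R}\cA_r(a)e^R$.

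\begin{proposition}\label{prop:DDF}
The operators $\cA_r(a)$ act on $H^1_p$, and $\Phi_p\,\cA_r(a)=a^{[w]}_r\,\Phi_p$.
\end{proposition}
\begin{proof}
By (\ref{eqn:T}), $\tilde a$ is $T$-primary of weight $h-j$ for primary $a$. So each $\cA_r(a)$ is the residue of a $T$-primary field of weight one. The fields $\tilde a$ and $K^3$ commute with $\eta$ and $e^\kappa$. Hence $\cA_r(a)$ commutes with $Q'$, $\eta_0$, $b_0$ and $\mathsf L$. It also commutes with $\kappa_0$, $\gh$ and $P$. So it acts on $C$ and on $H^1_p$.

By (\ref{eqn:powers}), it is a sum of terms of nonnegative degree. For primary $a$, the term of degree zero is
$$w^{1-h}g^{r+j}\Res\,z^{wr+h-1+(w-1)j}\,\tilde a(z)=g^{r+j}a^{[w]}_r .$$
For $a=\zeta$ we use $2K^3=\tilde\zeta-\kappa$, where the nonzero modes of $\kappa$ have degree one. The term of degree zero is
$$g^r\big(\tilde\zeta_{wr}+(w-1)\delta_{r,0}\big)=g^r\zeta^{[w]}_r .$$
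In both cases this term commutes with $\pi$. The result follows from Theorem \ref{thm:relative} and Lemma \ref{lem:W}.
\end{proof}

\begin{proposition}\label{prop:sl2}
The operators $J^\pm_0$ act on $H^1_p$, and $\Phi_pJ^\pm_0=\cL_{\mp1}\Phi_p$.
\end{proposition}
\begin{proof}
We have $[J^+_0,\gamma]=-1$ and $[J^-_0,\gamma]=-\gamma^2$. The operator $J^+_0$ commutes with the fields of $V_\Lambda\otimes V$. The operator $J^-_0$ commutes with $G^+$, $\eta$ and $K^3$, and
$$[J^-_0,\chi]=2\gamma\chi,\qquad[J^-_0,\bar\chi]=-2\gamma\bar\chi,\qquad[J^-_0,\tilde a]=2j\gamma\tilde a$$
for primary $a$. So $J^\pm_0$ commute with $Q$, $Q'$, $R$ and $\eta_0$, and
$$[J^\pm_0,\cA_r(a)]=(\mp(h-1)-r)\,\cA_{r\mp1}(a).$$
By (\ref{eqn:La}) and Proposition \ref{prop:DDF}, the difference $d=\Phi_pJ^\pm_0\Phi_p^{-1}-\cL_{\mp1}$ commutes with all modes of $G^+$, $G^-$ and $\zeta$ on $M^{(w)}$. By the $\mathcal N=2$ relations it commutes with $\cL_0$. But $[\cL_0,d]=\pm d$, since $\Phi_p$ takes $J^3_0$ to $\cL_0$. Hence $d=0$.
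\end{proof}

\subsection{The space of physical states.}
Lemma \ref{lem:W}, Corollary \ref{cor:absolute} and Propositions \ref{prop:DDF} and \ref{prop:sl2} together give the main result.

\begin{theorem}\label{thm:main}
Let $V$ and $M$ be as in section \ref{sec:2}, and let $w\geq1$ and $p\in\Z$.
\begin{enumerate}[(i)]
\item $H^i_p=0$ for $i\neq1,2$, and $H^2_p\cong H^1_p$ as spaces graded by $J^3_0$ and $K^3_0$.
\item The space $H^1_p$ of physical states in picture $p$ is isomorphic to the $w$-cycle twisted sector $M^{(w)}$. The isomorphism takes
$$J^3_0\mapsto\cL_0,\qquad J^\pm_0\mapsto\cL_{\mp1},\qquad
K^3_0\mapsto\tfrac12\zeta^{(w)}_0,\qquad\cA_r(a)\mapsto a^{[w]}_r .$$
\end{enumerate}
\end{theorem}

The physical state corresponding to $\phi_0\in W_p$ is explicit. It is $e^{-R}\sum_t\phi_t$, with $\phi_t$ given by (\ref{eqn:rec}).

\begin{corollary}
Suppose that $V$ and $M$ are unitary. Then $H^1_p$ has a positive definite Hermitian form for which $J^+_0$ and $J^-_0$ are adjoint, and $J^3_0$ is self-adjoint and nonnegative. If $M$ is irreducible, then $H^1_p$ is generated from any nonzero vector by the operators $\cA_r(a)$.
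\end{corollary}
\begin{proof}
Spectral flow preserves unitarity and irreducibility, so we can transport the form of $M^{(w)}$. By unitarity, $V$ is spanned by the descendants of primary vectors under the modes $L_n$ and $\zeta_n$. The vector $\omega$ lies in the subalgebra generated by $G^\pm$ and $\zeta$. So $V$ is generated by $\zeta$ and its primary vectors, and the $a^{[w]}_r$ are, up to nonzero factors, all the modes of these generators on $M^{(w)}$.
\end{proof}

For the closed string, let $\bigoplus_\iota M_\iota\otimes\bar M_\iota$ be the Neveu--Schwarz state space of the internal theory. Here $M_\iota$ and $\bar M_\iota$ are modules as in section \ref{sec:2} for the left and right chiral algebras. The worldsheet theory pairs left and right modules $\sigma^w(\mathcal F_\lambda)$ with the same $w$ and $\lambda$ \cite[(2.28)]{DKN}, and we take the direct sum over $\lambda$. The K\"unneth formula, Theorem \ref{thm:main} and (\ref{eqn:lambda}) give the following.

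\begin{corollary}
In any fixed pair of pictures, the cohomology of the closed string with spectral flow $w\geq1$, in ghost number $(1,1)$, is the subspace of $\bigoplus_\iota M^{(w)}_\iota\otimes\bar M^{(w)}_\iota$ on which
$$\cL_0-\bar\cL_0\equiv\tfrac12\big(\zeta^{(w)}_0-\bar\zeta^{(w)}_0\big)\pmod\Z .$$
\end{corollary}
This condition says that bosonic states have integer spin and fermionic states have half-integer spin. It is the $\Z_w$ projection of the orbifold. So these spaces, for $w\geq1$, make up the single particle spectrum of the symmetric orbifold, as predicted in \cite{EGG}.

As an example, let $V=M$ be the algebra of four free bosons and four free fermions. This is the zero momentum sector of $T^4$.

If $w=1$, then
$$\operatorname{tr}_{H^1_p}q^{J^3_0}=\prod_{n\geq1}\frac{(1+q^{n-1/2})^4}{(1-q^n)^4}
=1+4q^{1/2}+10q+24q^{3/2}+55q^2+\cdots .$$

If $w=2$, then
$$\operatorname{tr}_{H^1_p}q^{J^3_0}=4q^{1/2}\prod_{n\geq1}\frac{(1+q^{n/2})^4}{(1-q^{n/2})^4}
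=4q^{1/2}+32q+160q^{3/2}+\cdots .$$

\end{document}
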